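\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\tO}{\widetilde O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[De Giorgi's conjecture in dimension $N\ge 9$ by barriers]
{A barrier proof of the counterexample to De Giorgi's conjecture in dimension $N\ge 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino, Kowalczyk and Wei proved that for $N\ge 9$ the equation $\Delta u+(1-u^2)u=0$ has bounded entire solutions with $\partial_{y_N}u>0$ whose transition layer follows a large dilation of the Bombieri--De Giorgi--Giusti minimal graph. We give a short proof of their theorem. We find one positive strict supersolution of the Jacobi operator of the graph, and turn it into an ordered pair of barriers in the whole space. The proof needs neither a Lyapunov--Schmidt reduction nor an asymptotic expansion of the graph.
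\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider bounded solutions of the Allen--Cahn equation
\begin{equation}\label{ac}
\Delta u+(1-u^2)u=0\quad\text{in }\R^N .
\end{equation}
The basic example is the planar transition with profile $w(\zeta)=\tanh(\zeta/\sqrt2)$. On large scales, the transition layers of energy minimizing solutions behave like minimal hypersurfaces. In analogy with the Bernstein problem, De Giorgi \cite{dg} proposed the following.

\medskip
\noindent{\em De Giorgi's conjecture. At least for $N\le 8$, a bounded solution of \eqref{ac} with $\partial_{y_N}u>0$ has only hyperplanes as level sets.}
\medskip

The case $N=2$ is due to Ghoussoub and Gui \cite{gg}, and the case $N=3$ to Ambrosio and Cabr\'e \cite{amc}. Savin \cite{savin} treated $N\le 8$ for solutions that tend to $\pm1$ as $y_N\to\pm\infty$. Recent preprints remove this hypothesis for $N=4$ \cite{cfffs,llwww} and up to $N=8$ \cite{openai}.

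For $N\ge 9$, Bombieri, De Giorgi and Giusti \cite{bdg} found a non-affine solution of
\begin{equation}\label{mse}
\nabla\cdot\Big(\frac{\nabla F}{\sqrt{1+|\nabla F|^2}}\Big)=0\quad\text{in }\R^{N-1}.
\end{equation}
Let $\Gamma$ be its graph and $\Gamma_\alpha=\alpha^{-1}\Gamma$. Del Pino, Kowalczyk and Wei \cite{dkw} showed that for small $\alpha$ the surface $\Gamma_\alpha$ carries a monotone solution of \eqref{ac}, so that the conjecture does not extend to $N\ge9$. We prove their theorem in the following form, where $z=z(y)$ is the signed distance to $\Gamma_\alpha$, positive above it.

\begin{theorem}\label{main}
Let $N\ge 9$. There are a non-affine solution $F$ of \eqref{mse} and constants $\alpha_0,C>0$ with the following property. For every $\alpha\in(0,\alpha_0)$, equation \eqref{ac} has a solution $u_\alpha$ such that $|u_\alpha|\le 1$, $u_\alpha(0)=0$, $\partial_{y_N}u_\alpha>0$ in $\R^N$, and
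\begin{equation}\label{mainest}
|u_\alpha-w(z)|\le C\alpha^{3/4},\qquad 1-|u_\alpha|\le Ce^{-|z|/6}\qquad\text{in }\R^N .
\end{equation}
In particular, $|u_\alpha(y)|\to1$ as $\operatorname{dist}(y,\Gamma_\alpha)\to\infty$, uniformly in $\alpha$, and the zero set of $u_\alpha$ is not a hyperplane.
\end{theorem}

The proof in \cite{dkw} begins by comparing $F$ and its derivatives with a homogeneous function of degree three. It then inverts the linearized Allen--Cahn operator and the Jacobi operator in weighted spaces, and solves a coupled system by gluing and an infinite-dimensional Lyapunov--Schmidt reduction. A second route to counterexamples combines the minimizers in $\R^8$ of Liu, Wang and Wei \cite{lww} with a theorem of Jerison and Monneau \cite{jm}. It rests on the solutions of Pacard and Wei \cite{pw}, which also come from a reduction, and it does not place the level sets near a given minimal graph.

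The present proof uses none of these steps. Its inputs are the existence theorem of \cite{bdg}, the classical regularity theory of minimal boundaries, and textbook facts on elliptic equations and fixed points. Three observations keep it short. First, the graph is star-shaped on each side of the Simons cone, and this identifies its limits at infinity without any expansion of $F$. Second, a sum of two explicit powers is a strict supersolution of the Jacobi operator near infinity, and it is large enough to absorb the errors of the approximate solution. Third, the barriers need not be monotone in $y_N$. It is enough that some monotone function lies between them.

The work closest in method is that of Kamburov \cite{kam}. Drawing on the description of $\Gamma$ in \cite{dkw}, he used barriers around $\Gamma_\alpha$ to construct a monotone solution of a free boundary analogue of \eqref{ac}. The idea of replacing the reduction by barriers should be credited to him. The ansatz in Fermi coordinates and its first correction come from \cite{dkw}. The oddness of the fourth order errors is also used in \cite{lww}. Powers lying between the two indicial roots of a minimizing cone are familiar barriers, see \cite{hs,pw}. In \cite{dw} such barriers are extended across the core of $\Gamma$ with the help of the vertical Jacobi field. The curvature decay in Proposition \ref{geom}(i) is a special case of an estimate of Simon \cite{simon}, and we include a proof.

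Adding variables on which $F$ and $u_\alpha$ do not depend preserves all the assertions of Theorem \ref{main}. We therefore take $N=9$ from now on.

\section{Preliminaries and outline of the argument}

We write $y=(x,y_9)\in\R^8\times\R$ and $x=(x',x'')\in\R^4\times\R^4$, and we set
\[
s=|x'|,\qquad t=|x''|,\qquad r=\sqrt{1+|x|^2},\qquad \rho=\sqrt{1+|y|^2}.
\]
A set or function is called \emph{invariant} if it is preserved by $SO(4)\times SO(4)$. The Simons cone is $\{s=t\}\subset\R^8$. Let
\[
T=\{x\in\R^8: t>s\},\qquad P(x)=|x|\,(t^2-s^2).
\]
The letters $c,C$ denote positive constants that never depend on $\alpha$.

\subsection{Results that we quote}
The first is the construction of the minimal graph.

\begin{theorem}[Bombieri, De Giorgi and Giusti \cite{bdg}]\label{BDG}
For $R>0$ let $F_R$ be the solution of the minimal surface equation in $B_R\subset\R^8$ with $F_R=P$ on $\partial B_R$. Then $F_R$ depends only on $(s,t)$, it satisfies $F_R(s,t)=-F_R(t,s)$, and
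\[
P\le F_R\le C(1+|x|^3)\quad\text{in }T\cap B_R ,
\]
with $C$ independent of $R$. Along a sequence $R\to\infty$, the functions $F_R$ converge locally smoothly to an entire solution $F$.
\end{theorem}

The upper bound comes from the supersolution of \cite{bdg}, which is a Lipschitz function of an expression of cubic growth. We fix this $F$ and its graph $\Gamma$. Then $F$ has the sign of $P$, and
\begin{equation}\label{growth}
|P|\le|F|\le C(1+|x|^3)\ \text{ in }\R^8,\qquad r\le\rho\le Cr^3\ \text{ on }\Gamma .
\end{equation}
The isometry $\cR(x',x'',y_9)=(x'',x',-y_9)$ preserves $\Gamma$ and exchanges its two sides.

We also use the following classical facts, see \cite{giusti,simonbook}.
\begin{itemize}
\item[(M1)] The subgraph of an entire solution of \eqref{mse} minimizes perimeter. Every sequence of perimeter minimizing sets has a subsequence that converges in $L^1_{\rm loc}$ to a minimizing set, and the boundaries converge locally in the Hausdorff sense.
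\item[(M2)] A minimizing boundary in $\R^9$ is smooth outside a closed set of Hausdorff dimension at most one. Near a smooth point of the limit in (M1), the converging boundaries are eventually normal graphs over the limit, of functions tending to zero in every $C^k$.
\end{itemize}

Let $\nu$ be the upward unit normal of $\Gamma$ and $A$ its shape operator. The Jacobi operator is $J=\Delta_\Gamma+|A|^2$. Since vertical translations preserve minimality,
\begin{equation}\label{nu9}
J\nu_9=0,\qquad \nu_9=(1+|\nabla F|^2)^{-1/2}>0 .
\end{equation}

\subsection{Outline}
Put $f(u)=u-u^3$ and $\cE(u)=\Delta u+f(u)$. For a small function $h$ on $\Gamma_\alpha$ and $\zeta=z+h$, the main part of $\cE(w(\zeta))$ is
\[
\big(Jh-\zeta|A|^2-\zeta^2\tr A^3-\zeta^3\tr A^4\big)\,w'(\zeta),
\]
where $J$ and $A$ now refer to $\Gamma_\alpha$. The terms that are odd in $\zeta$ can be removed by solving ordinary differential equations. If $h>0$ and $-Jh$ dominates $\tr A^3$ and all terms of fifth order in the curvature, then the shifts by $h$ and $-h$ give a supersolution and a subsolution, in the right order.

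Section \ref{sec graph} contains the estimates on $\Gamma$ that we need, and Section \ref{sec jacobi} constructs $h$. The barriers are built in Section \ref{sec barriers}. In Section \ref{sec end} we find the solution between them.

\section{The minimal graph}\label{sec graph}

The purpose of this section is to prove the following.

\begin{proposition}\label{geom}
The graph $\Gamma$ has these properties.
\begin{itemize}
\item[(i)] There is $\delta>0$ such that, for every $p\in\Gamma$, the part of $\Gamma$ in $B(p,\delta r(p))$ is the graph over $T_p\Gamma$ of a function whose derivatives of order $k\ge1$ are bounded by $C_kr(p)^{1-k}$. In particular $|\nabla^kA|\le C_kr^{-1-k}$ for $k\ge0$.
\item[(ii)] $|\nabla^k\nu_9|\le Cr^{-k}\nu_9$ for $k=1,2$.
\item[(iii)] $|\tr A^3|\le C\rho\, r^{-6}$.
\item[(iv)] For each $\gamma\in(2,3)$ there is $c_\gamma>0$ such that $J(r^{-\gamma})\le-c_\gamma r^{-\gamma-2}$ outside a compact subset of $\Gamma$.
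\end{itemize}
\end{proposition}

\subsection{Star-shapedness}

\begin{lemma}\label{star}
We have $x\cdot\nabla F\ge F$ in $T$.
\end{lemma}

\begin{proof}
The function $G=R^2(t^2-s^2)/|x|$ is homogeneous of degree one. It agrees with $F_R$ on $\partial(T\cap B_R)$. In polar coordinates of the $(s,t)$ plane, $G=-R^2|x|\cos2\theta$. We have
\[
\Delta G=-\frac{9G}{|x|^2},\qquad
D^2G(\nabla G,\nabla G)=-\frac{3G}{|x|^2}\Big(\frac{G_\theta}{|x|}\Big)^2 .
\]
Hence $(1+|\nabla G|^2)\Delta G-D^2G(\nabla G,\nabla G)\le0$ in $T$. So $G$ is a supersolution of the minimal surface equation there, and $F_R\le G$ in $T\cap B_R$.

For $\lambda>1$ the function $\lambda^{-1}F_R(\lambda x)$ solves the same equation. On $\partial(T\cap B_{R/\lambda})$ it equals $G$, and so it is at least $F_R$. By comparison, $\lambda^{-1}F_R(\lambda x)\ge F_R(x)$ in $T\cap B_{R/\lambda}$. Let $R\to\infty$ and differentiate at $\lambda=1$.
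\end{proof}

\subsection{Invariant minimal hypersurfaces of $\R^8$}

\begin{lemma}\label{leaf}
Let $S\subset\R^8$ be a smooth, connected, properly embedded, invariant minimal hypersurface that contains a point with $s=0<t$. Let $n$ be its unit normal. Then
\begin{equation}\label{leafA}
|x|^2|A_S|^2\le 6+6\,\frac{(x\cdot n)^2}{|x|^2}\quad\text{on }S .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, near the given point $S$ has the form $t=\sigma(s)$, with $\sigma$ smooth and even and $\sigma(0)>0$. Set
\[
q=\frac{s^2}{\sigma^2},\qquad m=\frac{\sigma\sigma'}{s},\qquad \omega^2=1+\sigma'^2=1+m^2q .
\]
The principal curvatures are $m/(\sigma\omega)$ and $-1/(\sigma\omega)$, three times each, and $\sigma''/\omega^3$. Minimality therefore reads $\sigma\sigma''=3\omega^2(1-m)$. This gives $q(0)=0$, $m(0)=3/4$, and
\[
sq'=2q(1-mq),\qquad sm'=3-4m+m^2q(4-3m).
\]

We claim that the inequalities $q<m<1$ persist for all $s>0$. Consider a first point where they fail. If $q<1$ there, then one of the following holds:
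\[
m=1\ \text{ and }\ sm'=q-1<0,\qquad\text{or}\qquad m=q\ \text{ and }\ s(m-q)'=3(1-q)^3(1+q)>0 .
\]
Neither is possible at a first exit. If $q=m=1$, then $\sigma=s$ and $\sigma'=1$ at that point. Uniqueness for the differential equation gives $\sigma\equiv s$, which is false. While the inequalities hold we have $0\le\sigma'=m\sqrt q<1$. So $\sigma$ exists for all $s$, the claim is proved, and the graph of $\sigma$ is all of $S$.

From the list of principal curvatures,
\[
|x|^2|A_S|^2=\frac{1+q}{\omega^2}\big(3+3m^2+9(1-m)^2\big),\qquad
\frac{(x\cdot n)^2}{|x|^2}=\frac{(1-mq)^2}{\omega^2(1+q)} .
\]
Since $q\le m\le1$, we have $(1-q)(1+m)\ge(1-m)(1+q)$ and $1-mq\ge(1-m)(1+q)$. Therefore
\begin{align*}
\omega^2\big(|x|^2|A_S|^2-6\big)&=9(1+q)(1-m)^2-3(1-q)(1-m^2)\\
&\le 6(1+q)(1-m)^2\le 6\,\frac{(1-mq)^2}{1+q},
\end{align*}
which is \eqref{leafA}.
\end{proof}

The inequalities $m<1$ and $m>q$ compare $S$ with the level sets of $t^2-s^2$ and $t^4-s^4$. The latter are those used in \cite{dpp} to prove that the Simons cone is minimizing.

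The Simons cone also satisfies \eqref{leafA}, since there $|x|^2|A|^2=6$ and $x\cdot n=0$. On any minimal hypersurface $S$ of $\R^8$ we have $\Delta_S|x|^2=14$, and hence
\[
|x|^{\gamma+2}\Delta_S|x|^{-\gamma}=\gamma(\gamma-5)-\gamma(\gamma+2)\frac{(x\cdot n)^2}{|x|^2}.
\]
Thus, for $2<\gamma<3$, inequality \eqref{leafA} implies
\begin{equation}\label{leafJ}
(\Delta_S+|A_S|^2)\,|x|^{-\gamma}\le-(\gamma-2)(3-\gamma)\,|x|^{-\gamma-2}.
\end{equation}

\subsection{Proof of Proposition \ref{geom}}
Statements (i)--(iii) are clear on compact subsets of $\Gamma$. Arguing by contradiction, it suffices to consider a sequence $p_j=(x_j,F(x_j))$ with $R_j=|x_j|\to\infty$, and to prove the estimates at $p_j$ along a subsequence. For (iv) we must show that the upper limit of $r^{\gamma+2}J(r^{-\gamma})$ at these points is at most $-(\gamma-2)(3-\gamma)$. Using $\cR$, we may assume $F(x_j)\ge0$. Set
\[
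\Gamma^j=R_j^{-1}\big(\Gamma-F(x_j)e_9\big),\qquad \mu_j=R_j^{-3}F(x_j).
\]
By \eqref{growth} and (M1) we may assume that $\mu_j\to\mu\in[0,\infty)$, that $x_j/R_j\to\bar x$, and that $\Gamma^j$ converges to an invariant minimizing boundary $\Sigma$. The point $\bar p=(\bar x,0)$ lies on $\Sigma$, and $|\bar x|=1$.

\medskip\noindent{\em Step 1: proof of {\rm(i)} and {\rm(ii)}.}
The singular set of $\Sigma$ is invariant. The orbit of a point with $x\ne0$ has dimension at least three. By (M2), $\Sigma$ is smooth away from the axis $\{x=0\}$, and the convergence is smooth there. This applies near $\bar p$ and gives (i) for $k\le2$. Interior estimates give the remaining derivatives, after halving $\delta$. Statement (ii) then follows from \eqref{nu9}, by the Harnack inequality and Schauder estimates in the charts of (i), rescaled to unit size.

For the next two steps, note that
\begin{equation}\label{onGj}
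R_j^{-3}F(R_jx)=\mu_j+R_j^{-2}y_9\qquad\text{for }(x,y_9)\in\Gamma^j .
\end{equation}

\medskip\noindent{\em Step 2: proof of {\rm(iii)} and {\rm(iv)} when $\mu=0$.}
By \eqref{growth} and \eqref{onGj}, we have $|P|\le\mu_j+R_j^{-2}|y_9|$ on $\Gamma^j$. Hence near $\bar p$ the limit $\Sigma$ is the cylinder over the Simons cone. Smooth convergence and \eqref{leafJ} give (iv).

Moreover, in a fixed neighborhood of $\bar p$, the surface $\Gamma^j$ is the normal graph over this cylinder of a function of size $O(\mu_j+R_j^{-2})$. Both surfaces are minimal, so this function solves a linear homogeneous elliptic equation with uniformly smooth coefficients. By Schauder estimates its $C^2$ norm in a smaller neighborhood is also $O(\mu_j+R_j^{-2})$. The nonzero principal curvatures of the cylinder are $\pm1/|x|$, three times each, so $\tr A^3=0$ on it. Scaling back, we obtain
\[
|\tr A^3(p_j)|\le CR_j^{-3}(\mu_j+R_j^{-2})=CR_j^{-6}\big(F(x_j)+R_j\big),
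\]
which gives (iii).

\medskip\noindent{\em Step 3: proof of {\rm(iii)} and {\rm(iv)} when $\mu>0$.}
Now $\rho(p_j)\ge cR_j^3$, so (iii) follows from (i). By \eqref{growth} and \eqref{onGj},
\[
0\le P\le\mu\le C|x|^3\quad\text{on }\Sigma .
\]
Thus $\Sigma$ misses the axis and is smooth everywhere. On bounded parts of $\Gamma^j$, Lemma \ref{star} and \eqref{onGj} give
\[
x\cdot\nabla F(R_jx)\ge R_j^{-1}F(R_jx)\ge cR_j^2\to\infty .
\]
It follows that the normal of $\Sigma$ is horizontal, so $\Sigma$ is a vertical cylinder. It also follows that this normal $n$, suitably oriented, satisfies $x\cdot n\ge0$. Let $S\subset\R^8$ be the component of the cross section of $\Sigma$ that contains $\bar x$.

The function $x\cdot n$ is the Jacobi field of $S$ generated by dilations. It does not vanish identically, because $S$ is closed and misses the origin, and so is not a cone. By the strong maximum principle, $x\cdot n>0$.

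The function $P/|x|^3=-\cos2\theta$ is nonnegative on $S$ and tends to zero at infinity, so it attains its maximum on $S$. Suppose $s>0$ at a maximum point. Then the gradient of $P/|x|^3$ at that point is nonzero, normal to $S$ and orthogonal to $x$. This contradicts $x\cdot n>0$. Hence $S$ contains a point with $s=0$, and Lemma \ref{leaf} applies. Smooth convergence and \eqref{leafJ} give (iv). \qed

\section{A supersolution for the Jacobi operator}\label{sec jacobi}

\begin{proposition}\label{jacobi}
There is a smooth function $h>0$ on $\Gamma$ such that
\begin{gather}
Jh\le-cr^{-2}h,\qquad |\nabla^kh|\le Cr^{-k}h\quad(k=1,2),\label{h1}\\
cr^{-11/4}\le h\le Cr^{-3/4},\qquad |\tr A^3|\le Cr^{-9/4}h .\label{h2}
\end{gather}
\end{proposition}

We first solve the Jacobi equation with compactly supported data.

\begin{lemma}\label{core}
Let $g\in C_c^\infty(\Gamma)$ with $g\ge0$. There is a smooth solution of $J\phi=-g$ such that $\phi\ge0$ and $|\nabla^k\phi|\le Cr^{-11/4-k}$ for $k=0,1,2$.
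\end{lemma}

\begin{proof}
By \eqref{nu9}, the operator $\varphi\mapsto J(\nu_9\varphi)$ has no term of order zero. Hence $J$ obeys the maximum principle on bounded domains. Let $\phi_R\ge0$ solve $J\phi_R=-g$ in $\Gamma\cap\{|x|<R\}$ with zero boundary values. Fix $D=\Gamma\cap\{|x|\le R_0\}$ so large that $g=0$ and $J(r^{-11/4})<0$ outside $D$. Put $M_R=\max_D\phi_R/\nu_9$ for $R>R_0$. The maximum principle in $\{R_0<|x|<R\}$ shows that, in the whole domain of $\phi_R$,
\[
\phi_R\le M_R\,\nu_9,\qquad \phi_R\le CM_R\,r^{-11/4},
\]
with $C$ independent of $R$.

Suppose that $M_R\to\infty$ along a sequence $R\to\infty$. Then a subsequence of $\phi_R/M_R$ converges to a Jacobi field that lies below $\nu_9$ and touches it at a point of $D$. By the strong maximum principle this limit is $\nu_9$, so $\nu_9\le Cr^{-11/4}$. On $\{s=0\}$ we have $|\nabla F|=F_t$, by symmetry and Lemma \ref{star}. Therefore $F_t(0,t)\ge ct^{11/4}$ for large $t$, which contradicts the cubic bound in \eqref{growth}.

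So $M_R$ stays bounded, and a subsequence of $\phi_R$ converges to a solution with $0\le\phi\le Cr^{-11/4}$. The bounds on the derivatives follow from Schauder estimates in the charts of Proposition \ref{geom}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{jacobi}]
Let
\[
h_0=\rho^{2/3}r^{-11/4}+Kr^{-25/12},
\]
with a constant $K>0$ to be chosen. Both $11/4$ and $25/12=11/4-2/3$ belong to $(2,3)$. Since $r\le\rho$ and $|A|\le C/r$, we have on $\Gamma$
\[
|\nabla r|+|\nabla\rho|\le C,\qquad |\nabla^2r|+|\nabla^2\rho|\le C/r .
\]
Hence
\[
J(\rho^{2/3}r^{-11/4})=\rho^{2/3}J(r^{-11/4})+O(\rho^{-1/3}r^{-15/4}),\qquad
\rho^{-1/3}r^{-15/4}\le r^{-25/12-2}.
\]
By Proposition \ref{geom}(iv), we can fix $K$ so large that $Jh_0\le-cr^{-2}h_0$ outside a compact set. Choose $g\in C_c^\infty(\Gamma)$ with $g\ge0$ and $g\ge Jh_0+cr^{-2}h_0$. Let $\phi$ be given by Lemma \ref{core}, and set $h=h_0+\phi$.

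Then $Jh\le-cr^{-2}h_0$ on all of $\Gamma$. Both $h$ and $h_0$ are comparable to $\rho^{2/3}r^{-11/4}$, and \eqref{h1} follows. The bounds $1\le\rho\le Cr^3$ give the first part of \eqref{h2}. Together with Proposition \ref{geom}(iii) they also give
\[
|\tr A^3|\le C\rho\,r^{-6}\le C\rho^{2/3}r^{-5}\le Cr^{-9/4}h .\qedhere
\]
\end{proof}

\section{Construction of the barriers}\label{sec barriers}

From now on $\nu$, $A$ and $J$ refer to $\Gamma_\alpha$, and $\alpha$ is small. The curvature of $\Gamma_\alpha$ is controlled by the function
\[
\ve(y)=\frac{\alpha}{r(\alpha y)}=(\alpha^{-2}+|x|^2)^{-1/2}\le\alpha .
\]
It does not depend on $y_9$, and $|D^k\ve|\le C_k\ve^{k+1}$. We will prove the following.

\begin{proposition}\label{barriers}
For all small $\alpha$ there are smooth functions $\underline U\le V\le\overline U$ on $\R^9$ such that
\begin{itemize}
\item[(a)] $\cE(\overline U)\le0\le\cE(\underline U)$, and $\Delta\overline U$, $\Delta\underline U$ are bounded;
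\item[(b)] $|V|\le1$, $\partial_{y_9}V\ge0$ and $V\circ\cR=-V$;
\item[(c)] $|\overline U-w(z)|+|\underline U-w(z)|\le C\ve^{3/4}$.
\end{itemize}
\end{proposition}

\subsection{Fermi coordinates}
Set $\ell=\log(1/\ve)$ and $\cN=\{|z|<7\ell\}$. We write $\tO(X)$ for a quantity bounded in $\cN$ by $C\ell^CX$. For each $a>0$, a quantity $\tO(\ve^a)$ tends to zero uniformly as $\alpha\to0$. In particular $\ve|z|$ is uniformly small in $\cN$. By Proposition \ref{geom}(i), $z$ and the nearest point projection $\pi$ onto $\Gamma_\alpha$ are smooth in $\cN$, and $|D^kz|\le C_k\ve^{k-1}$. Since $1/\ve$ is $1$-Lipschitz, $\ve\circ\pi$ is comparable to $\ve$ in $\cN$.

We extend functions from $\Gamma_\alpha$ to $\cN$ by composing with $\pi$. Thus $\nabla z=\nu$. The eigenvalues of $D^2z$ are $0$ and $-\kappa_i/(1-z\kappa_i)$, where $\kappa_i$ are the principal curvatures. As $\sum\kappa_i=0$,
\begin{equation}\label{dz}
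\begin{aligned}
\Delta z&=-z|A|^2-z^2\tr A^3-z^3\tr A^4+\tO(\ve^5),\\
|D^2z|^2&=|A|^2+\tO(\ve^3).
\end{aligned}
\end{equation}
Let $b$ be a function on $\Gamma_\alpha$ with $|\nabla^k_{\Gamma_\alpha}b|\le B\ve^k$ at $\pi(y)$ for $k=1,2$. Then at $y$ its extension satisfies
\begin{equation}\label{ext}
\nabla b\cdot\nabla z=0,\qquad |D^kb|\le CB\ve^k\ \ (k=1,2),\qquad \Delta b=\Delta_{\Gamma_\alpha}b+\tO(B\ve^3).
\end{equation}
The middle bound follows from $\pi(y)=y-z\nabla z$. For the last one, note that $\Delta b$ is the Laplacian of $b$ on the parallel hypersurface through $y$. The metric of that hypersurface is $(I-zA)^2$, and $|A|\le C\ve$, $|\nabla A|\le C\ve^2$.

We rescale the function of Proposition \ref{jacobi} to $\alpha^{3/4}h(\alpha\,\cdot)$, and continue to call it $h$. Then \eqref{h1} and \eqref{h2} give
\begin{equation}\label{hs}
\begin{gathered}
Jh\le-c\ve^2h,\qquad |\nabla_{\Gamma_\alpha}^kh|\le C\ve^kh\quad(k=1,2),\\
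c\ve^{11/4}\le h\le C\ve^{3/4},\qquad |\tr A^3|\le C\ve^{9/4}h .
\end{gathered}
\end{equation}

\subsection{Correction of the profile}
Recall that $w''+f(w)=0$, that $w'=(1-w^2)/\sqrt2$ is comparable to $e^{-\sqrt2|\zeta|}$, and that $|w''|\le\sqrt2\,w'$. Let $L\psi=\psi''+f'(w)\psi$.

\begin{lemma}\label{ode}
Let $g$ be smooth and odd, with $|g|\le C(1+|\zeta|)^kw'$ for some $k\ge0$. Then $L\psi=g$ has an odd solution with $|\psi|+|\psi'|+|\psi''|\le C(1+|\zeta|)^{k+1}w'$.
\end{lemma}

\begin{proof}
Since $L(w'v)=(w'^2v')'/w'$, we take $\psi=w'v$ with $v(0)=0$ and
\[
v'(\zeta)=\frac1{w'(\zeta)^2}\int_{-\infty}^\zeta gw'=-\frac1{w'(\zeta)^2}\int_{|\zeta|}^\infty gw' .
\]
The two integrals agree because $gw'$ is odd. So $v'$ is even and $|v'|\le C(1+|\zeta|)^k$. This bounds $\psi$ and $\psi'$, and the equation bounds $\psi''$.
\end{proof}

Using the lemma we define odd functions $\psi_0,\dots,\psi_3$ by
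\[
L\psi_0=\zeta w',\qquad L\psi_1=\zeta^3w',\qquad L\psi_2=\zeta\psi_0'+3w\psi_0^2,\qquad L\psi_3=-\psi_0 .
\]
We pair them with the coefficients
\[
b_0=|A|^2,\qquad b_1=\tr A^4,\qquad b_2=|A|^4,\qquad b_3=\Delta_{\Gamma_\alpha}|A|^2 .
\]
By Proposition \ref{geom}(i), $|\nabla^kb_0|\le C\ve^{2+k}$ and $|\nabla^kb_j|\le C\ve^{4+k}$ for $j\ge1$ and $k\le2$. In $\cN$ we set
\[
U_\pm=w(z\pm h)+\sum_{j=0}^3b_j\,\psi_j(z\pm h).
\]

\begin{lemma}\label{inner}
For small $\alpha$ we have $\pm\cE(U_\pm)\le-c\,\ve^2h\,w'(z)$ in $\cN$.
\end{lemma}

\begin{proof}
Put $\zeta=z\pm h$ and $\eta=\ve^{9/4}h$. By \eqref{hs}, each of $\ve^5$, $|\tr A^3|$, $\ve^3h$ and $\ve^2h^2$ is $O(\eta)$. Hence \eqref{dz} and \eqref{ext} give
\begin{gather*}
|\nabla\zeta|^2=1+O(\eta),\qquad \Delta\zeta=\pm Jh-b_0\zeta-b_1\zeta^3+\tO(\eta),\\
\nabla b_j\cdot\nabla\zeta=O(\eta)\ \ (j\ge0),\qquad \Delta b_0=b_3+\tO(\eta),\qquad \Delta b_j=O(\eta)\ \ (j\ge1).
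\end{gather*}
Below, $w$ and $\psi_j$ are evaluated at $\zeta$. By Lemma \ref{ode}, $\psi_j$, $\psi_j'$ and $\psi_j''$ are $\tO(w')$. The chain rule yields
\[
\Delta U_\pm=w''+\sum_jb_j\psi_j''+(\pm Jh-b_0\zeta-b_1\zeta^3)w'-b_2\zeta\psi_0'+b_3\psi_0+\tO(\eta w').
\]
Since $f(w+v)=f(w)+f'(w)v-3wv^2-v^3$, we also have
\[
f(U_\pm)=f(w)+f'(w)\sum_jb_j\psi_j-3b_2w\psi_0^2+\tO(\ve^6w').
\]
When we add these identities, the coefficient of each $b_j$ vanishes by the choice of $\psi_j$. What remains is
\[
\cE(U_\pm)=\big(\pm Jh+\tO(\ve^{9/4}h)\big)\,w'(\zeta).
\]
The lemma follows, because $Jh\le-c\ve^2h$ and $w'(\zeta)$ is comparable to $w'(z)$.
\end{proof}

\subsection{A monotone function between $U_-$ and $U_+$}
In $\cN$ define
\[
V_0=w(z)+|D^2z|^2\,\psi_0(z).
\]

\begin{lemma}\label{middle}
For small $\alpha$ we have $U_-<V_0<U_+$, $|V_0|<1$ and $\partial_{y_9}V_0>0$ in $\cN$.
\end{lemma}

\begin{proof}
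By Taylor's formula, \eqref{dz} and \eqref{hs},
\[
U_\pm-V_0=\big(\pm h+\tO(h^2+\ve^2h+\ve^3)\big)w'(z)=\pm h\,w'(z)\big(1+\tO(\ve^{1/4})\big).
\]
This proves the ordering. Next, $|V_0-w(z)|=\tO(\ve^2w'(z))$ and $w'\le\sqrt2\,(1-|w|)$, so $|V_0|<1$.

Finally, $\partial_{y_9}z=\nu_9$, and therefore $\partial_{y_9}D^2z=D^2\nu_9$. By Proposition \ref{geom}(ii) and \eqref{ext}, this is $O(\ve^2\nu_9)$. Hence every term of $\partial_{y_9}V_0$ carries the factor $\nu_9$, and
\[
\partial_{y_9}V_0=\nu_9\,w'(z)\big(1+\tO(\ve^2)\big)>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{barriers}}
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,5]$ and $\chi=0$ on $[6,\infty)$. For a smooth function $U$ in $\cN$, let
\[
[U]=\sgn z+\chi(|z|/\ell)\,(U-\sgn z)\ \text{ in }\cN,\qquad [U]=\sgn z\ \text{ outside }\cN .
\]
This is a smooth function on $\R^9$, equal to $U$ where $|z|\le5\ell$. We set
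\[
\overline U=[U_+]+\ve^6,\qquad V=[V_0],\qquad \underline U=[U_-]-\ve^6 .
\]
Lemma \ref{middle} gives $\underline U\le V\le\overline U$ and $|V|\le1$. The Laplacians of $\overline U$ and $\underline U$ are bounded. Property (c) follows from $h\le C\ve^{3/4}$ and from the bound
\begin{equation}\label{tail}
1-|w(z)|+w'(z)\le C\ve^{5\sqrt2}\le C\ve^7\quad\text{where }|z|\ge5\ell .
\end{equation}

We turn to (b). We have $z\circ\cR=-z$, the functions $\ell$ and $|D^2z|$ are unchanged by $\cR$, and $w$, $\psi_0$ are odd. Hence $V\circ\cR=-V$. Since $\ell$ does not depend on $y_9$, in $\cN$ we have
\[
\partial_{y_9}V=\chi\,\partial_{y_9}V_0+\frac{\nu_9}{\ell}\,\chi'\,\big(V_0\sgn z-1\big).
\]
Both terms are nonnegative by Lemma \ref{middle}. Outside $\cN$ the derivative vanishes.

It remains to prove the inequalities in (a). We treat $\overline U$; the proof for $\underline U$ is the same with the signs reversed. Where $5\ell\le|z|\le6\ell$, the function $U_+-\sgn z$ and its first two derivatives are $O(\ve^7)$ by \eqref{tail}, and $\chi(|z|/\ell)$ has bounded first and second derivatives. Together with Lemma \ref{inner} and $h\ge c\ve^{11/4}$, this shows that
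\[
\cE([U_+])\le C\ve^7\ \text{ in }\R^9,\qquad \cE([U_+])\le-c\ve^{19/4}\ \text{ where }|z|\le2 .
\]
By the mean value theorem, for some $\xi$ between $[U_+]$ and $\overline U$,
\[
\cE(\overline U)=\cE([U_+])+f'(\xi)\,\ve^6+O(\ve^8).
\]
Where $|z|\le2$, the right side is at most $-c\ve^{19/4}+C\ve^6<0$. Where $|z|\ge2$, we have $f'(\xi)\le-1$ for small $\alpha$, because $\xi=w(z)+O(\alpha^{3/4})$ and $f'(w(2))<-1.3$. There the right side is at most $C\ve^7-\ve^6<0$. \qed

\section{Conclusion of the proof of the main theorem}\label{sec end}

\subsection{Existence}
Let $\mathcal G$ be the fundamental solution of $-\Delta+3$ in $\R^9$. It is positive and radial, $\int\mathcal G=1/3$, and $\nabla\mathcal G\in L^1$. For bounded continuous $u$ define
\[
\cT u=\mathcal G*\big(f(u)+3u\big).
\]
The function $f(u)+3u=4u-u^3$ is odd, and it is increasing on $[-1.1,1.1]$. So $\cT$ preserves order among functions with values in this interval. For small $\alpha$ these include $\underline U$ and $\overline U$. By Proposition \ref{barriers}(a),
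\[
\overline U=\mathcal G*(3\overline U-\Delta\overline U)\ge\cT\overline U,
\]
and likewise $\underline U\le\cT\underline U$. Also $\cT(\pm1)=\pm1$, and $\cT$ commutes with isometries of $\R^9$ and with $u\mapsto-u$.

Let $\cK$ be the set of continuous functions $u:\R^9\to[-1,1]$ such that
\[
\underline U\le u\le\overline U,\qquad u\text{ is nondecreasing in }y_9,\qquad u\circ\cR=-u .
\]
This set is convex and closed under locally uniform convergence, and it contains $V$. The properties just listed show that $\cT\cK\subset\cK$. The map $\cT$ is continuous on $\cK$ by dominated convergence. Its image is uniformly Lipschitz, hence relatively compact. By the Schauder--Tychonoff theorem, $\cT$ has a fixed point $u_\alpha\in\cK$.

By elliptic regularity, $u_\alpha$ is a smooth solution of \eqref{ac}. The symmetry gives $u_\alpha(0)=0$. Proposition \ref{barriers}(c) gives the first estimate in \eqref{mainest}. In particular, for small $\alpha$,
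\begin{equation}\label{half}
u_\alpha\ge\tfrac12\ \text{ where }z\ge1,\qquad u_\alpha\le-\tfrac12\ \text{ where }z\le-1 .
\end{equation}

\subsection{Strict monotonicity}
The function $\partial_{y_9}u_\alpha$ is nonnegative and solves the linear equation $\Delta v+f'(u_\alpha)v=0$. It is not identically zero, since by \eqref{half} the solution changes sign on every vertical line. The strong maximum principle gives $\partial_{y_9}u_\alpha>0$.

\subsection{Behavior away from $\Gamma_\alpha$}
Let $z(\bar y)=1+d$ with $d>0$. In the ball $B(\bar y,d)$ we have $z\ge1$. By \eqref{half}, the function $v=1-u_\alpha$ satisfies there
\[
0\le v\le1,\qquad \Delta v=u_\alpha(1+u_\alpha)\,v\ge\tfrac14v .
\]
The function
\[
\Phi(y)=\frac1{\cosh(d/6)}\sum_{i=1}^9\cosh\frac{y_i-\bar y_i}{2}
\]
solves $\Delta\Phi=\frac14\Phi$. On $\partial B(\bar y,d)$ we have $|y_i-\bar y_i|\ge d/3$ for some $i$, so $\Phi\ge1$ there. By the maximum principle, $v(\bar y)\le9/\cosh(d/6)$. The region $z<-1$ is handled by the symmetry $\cR$, and the second estimate in \eqref{mainest} follows.

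Finally, $F$ is not affine, since $F(0,t)\ge t^3$. By \eqref{half}, the zero set of $u_\alpha$ passes within distance one of every point of $\Gamma_\alpha$. If it were a hyperplane, that hyperplane would be non-vertical, because $\partial_{y_9}u_\alpha>0$. Then $F$ would grow at most linearly, which is false. This completes the proof of Theorem \ref{main}. \qed

\end{document}
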